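\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint,cite}
\usepackage[left=2.65cm,right=2.65cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Failure of the Amann--Zehnder theorem]{Failure of the Amann--Zehnder theorem \\ for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

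\begin{document}

\begin{abstract}
We show that the Amann--Zehnder theorem does not extend to the $p$-Laplacian. For $N\ge2$ and every $p\ne2$ close to $2$, we construct a smooth bounded domain in $\R^N$ and an autonomous nonlinearity, nonresonant at zero and at infinity, which crosses a prescribed number of variational eigenvalues, while the Dirichlet problem has only the trivial solution. In particular, the critical groups at zero of $p$-Laplacian and double-phase functionals do not determine the position of the parameter among these eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Morse theory produces nontrivial solutions of the problem
\begin{equation}\label{P}\tag{$P$}
\left\{\begin{aligned}
-\Delta_p\,u&=f(u)&&\text{in }\Omega\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain and $1<p<\infty$, by comparing the critical groups of the energy at zero and at infinity. The model result is due to Amann and Zehnder \cite{AZ}, see also Chang \cite{Chang}. Suppose that
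\begin{equation}\label{slopes}
\lim_{t\to0}\frac{f(t)}{|t|^{p-2}t}=\mu_0,\qquad
\lim_{|t|\to\infty}\frac{f(t)}{|t|^{p-2}t}=\mu_\infty,\qquad
\mu_0,\mu_\infty\notin\sigma(-\Delta_p),
\end{equation}
where $\sigma(-\Delta_p)$ is the set of all Dirichlet eigenvalues. If $p=2$ and an eigenvalue lies between $\mu_0$ and $\mu_\infty$, then \eqref{P} has a nontrivial solution. Indeed, at either end the critical groups are concentrated in one dimension, which is the number of eigenvalues below the corresponding slope.

For $p\ne2$ there are no eigenspaces, and one works with the variational eigenvalues $(\lambda_k)$ given by the cohomological index of Fadell and Rabinowitz \cite{FR}, cf.\ \eqref{lambdak}. A nonresonant slope in $(\lambda_k,\lambda_{k+1})$ gives a nontrivial critical group in dimension $k$, see Perera \cite{Pe} and the monograph \cite{PAO}. This is enough for superlinear problems, whose critical groups at infinity all vanish \cite{DLP}. Perera and Squassina \cite{PSq} carried the method over to the double-phase functionals
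\begin{equation}\label{dp}
\Phi_\lambda(u)=\int_\Omega\left[\frac1p|\nabla u|^p+\frac{a(x)}q|\nabla u|^q-\frac\lambda p|u|^p-G(x,u)\right]dx,\quad u\in W^{1,\mathcal H}_0(\Omega),
\end{equation}
on the Musielak--Orlicz--Sobolev space of $\mathcal H(x,t)=t^p+a(x)t^q$. Their assumptions are that $a\ge0$ is Lipschitz continuous, $G(x,0)=0$, $\partial_tG$ is a Carath\'eodory function, and
\begin{equation}\label{dphyp}
p<q<N,\quad \frac qp<1+\frac1N,\quad |\partial_tG(x,t)|\le C\big(|t|^{r_1-1}+|t|^{r_2-1}\big),\quad p<r_1<r_2<p^\ast.
\end{equation}

To extend the Amann--Zehnder theorem, one has to tell apart the critical groups belonging to two slopes. This can be done when $\lambda_1$ or $\lambda_2$ is crossed, by the computations of Dancer and Perera \cite{DP}. For higher eigenvalues, solutions have been found when the primitive of $f$ obeys an additional global inequality, or when $f$ is odd, see Perera and Szulkin \cite{PSz} and \cite{PAO}. Cingolani, Degiovanni and Vannella \cite{CD,CDV} proved theorems of this type in which the behavior at zero is described by a Morse index rather than by a $p$-linear slope. As far as we know, it has remained open whether \eqref{slopes} and the crossing of a variational eigenvalue suffice.

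\vskip4pt
\noindent
Our main result says that they do not, however many eigenvalues are crossed.

\begin{theorem}\label{main}
Let $N\ge2$ and $m\ge1$. There is $\eta_0>0$ such that, whenever $0<|p-2|<\eta_0$, one can find a bounded connected domain $\Omega\subset\R^N$ of class $C^\infty$, an integer $k$ and a continuous increasing function $f:\R\to\R$ with the following properties:
\begin{enumerate}
\item $f(t)=\mu_0|t|^{p-2}t$ for small $|t|$ and $f(t)=\mu_\infty|t|^{p-2}t$ for large $|t|$, with $\mu_0,\mu_\infty\notin\sigma(-\Delta_p)$;
\item $\mu_0<\lambda_{k+1}\le\dots\le\lambda_{k+m}<\mu_\infty$;
\item $u=0$ is the only weak solution of \eqref{P} in $W^{1,p}_0(\Omega)$.
\end{enumerate}
The same statement holds with $\mu_0$ and $\mu_\infty$ interchanged in $(2)$.
\end{theorem}

The choice of index plays no role. We obtain (2) by estimating the Rayleigh quotient on a subspace of codimension $k$ and on one of dimension $k+m$, so it also holds for the eigenvalues defined by the genus or by odd images of spheres. For double-phase problems we have the following consequence.

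\begin{corollary}\label{cor}
Let $p,\Omega,k,f$ satisfy $(1)$--$(3)$ of Theorem \ref{main}.
\begin{enumerate}
\item Under the assumptions \eqref{dphyp}, zero is an isolated critical point of $\Phi_{\mu_0}$ and of $\Phi_{\mu_\infty}$, and their critical groups satisfy $C^j(\Phi_{\mu_0},0)\approx C^j(\Phi_{\mu_\infty},0)$ for every $j$.
\item If $q>p$ is close to $p$, then $\mu_\infty$ is not an eigenvalue of $-\Delta_q$ and exceeds its $(k+m)$-th variational eigenvalue, and the equation $-\Delta_pu-\Delta_qu=(1+|u|^{q-p})f(u)$ has only the trivial solution in $W^{1,q}_0(\Omega)$.
\end{enumerate}
\end{corollary}

Thus the estimate $C^j(\Phi_\lambda,0)\ne0$ for $\lambda_j<\lambda<\lambda_{j+1}$ of \cite{PSq} cannot be completed to a description of the critical groups from which $j$ could be read off. Our method is perturbative: the domain depends on $p$, and exponents far from $2$ are not covered.

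\vskip4pt
The proof rests on a topological observation. In a sphere of high dimension, two $m$-spheres that are exchanged by the antipodal map form a set of index $1$, and two disjoint great $m$-spheres form a set of index $m+1$. The two sets are nevertheless isotopic, through sets that are not symmetric. As $p\to2$, we reduce \eqref{P} to an equation on an eigenspace of the Laplacian. We then build the domain from boxes joined by small windows, and choose $f$, so that the negative set of the reduced energy follows this isotopy as the amplitude of $u$ grows from zero to infinity.

The reduced energy involves the derivative of the Rayleigh quotient with respect to $p$, which appears in \cite{BL} and in Bobkov's recent construction of nonvariational eigenvalues for $p$ near $2$ \cite{Bob}. Lemma \ref{cell} is a rigorous counterpart, for a higher eigenvalue of the square, of a numerical comparison made there. Prescribing spectral data through weakly coupled pieces is an idea of Colin de Verdi\`ere \cite{CdV}, and coupling by small windows is studied for instance in \cite{EV}.

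\section{Preliminaries and proof}

\subsection{Variational setting}

We write $\norm[r]{\cdot}$ for the $L^r$-norm and extend functions in $W^{1,p}_0$ by zero. Let $\Psi(u)=\norm[p]{\nabla u}^p/\norm[p]u^p$, let $i$ denote the cohomological index, and set
\begin{equation}\label{lambdak}
\lambda_k=\inf\Big\{\sup_A\Psi:\ A=-A\subset\{u\in W^{1,p}_0(\Omega):\norm[p]{\nabla u}=1\},\ i(A)\ge k\Big\}.
\end{equation}
Since $i(S^{k-1})=k$ and odd continuous maps do not decrease the index, for closed subspaces $V$ we have
\begin{equation}\label{CF}
\lambda_k\le\max_{V\setminus\set0}\Psi\quad\text{if }\dim V=k,\qquad
\lambda_{k+1}\ge\inf_{V\setminus\set0}\Psi\quad\text{if }\operatorname{codim}V=k.
\end{equation}

For a continuous $f$ having the limits in \eqref{slopes}, put $f_\rho(t)=\rho^{1-p}f(\rho t)$ if $0<\rho<\infty$, and $f_\rho(t)=\mu_\rho|t|^{p-2}t$ if $\rho=0,\infty$. The map $(\rho,v)\mapsto f_\rho(v)$ is continuous from $[0,\infty]\times L^p$ to $L^{p'}$. We consider the family of problems
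\begin{equation}\label{Prho}\tag{$P_\rho$}
-\Delta_p\,v=f_\rho(v),\quad v\in W^{1,p}_0(\Omega),\qquad \rho\in[0,\infty].
\end{equation}
None of them has a nontrivial solution if and only if \eqref{P} has none and $\mu_0,\mu_\infty\notin\sigma(-\Delta_p)$. Multiplying a solution by a positive constant only changes $\rho$, so solutions may be normalized.

\begin{lemma}\label{limit}
Let $v_j\wto v$ in $W^{1,p}_0(\Omega)$ and $h_j\to h$ in $W^{-1,p'}(\Omega)$. Suppose that $v_j$ minimizes $I_j-\langle h_j,\cdot\rangle$ over a set which contains any given $w\in C^\infty_0(\Omega)$ for large $j$, where
\[
I_j(v_j)\ge\tfrac1p\norm[p]{\nabla v_j}^p-o(1),\qquad I_j(w)\to\tfrac1p\norm[p]{\nabla w}^p\quad\forall w\in C_0^\infty(\Omega).
\]
Then $-\Delta_pv=h$.
\end{lemma}

\begin{proof}
By weak lower semicontinuity and density, $v$ minimizes $\frac1p\norm[p]{\nabla\cdot}^p-\langle h,\cdot\rangle$ on $W^{1,p}_0(\Omega)$.
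\end{proof}

We write $x=(x_1,x_2,x')$ and $D=(0,1)^{N-2}$, omitting $x'$ and $D$ when $N=2$.

\begin{definition}
A \emph{room} is the product of an open rectangle, with sides parallel to the axes, and $D$. A \emph{plan} consists of finitely many disjoint rooms, with union $\Omega_0$, and of a finite set of points $e$, each lying in the relative interior of faces of two different rooms. For small $s>0$, the \emph{window} $W_e$ is the intersection of $B_s(e)$ with these faces, and $\Omega_s=\Omega_0\cup\bigcup_eW_e$. We require the open set $\Omega_s$ to be connected.
\end{definition}

Until the end of Section \ref{secred} we fix a plan and a number $\Lambda>0$, on which all constants may depend. Let $\E=\{u\in H^1_0(\Omega_0):-\Delta u=\Lambda u\text{ in }\Omega_0\}$. The eigenfunctions of $\Omega_0$ are smooth up to the boundary of each room, and on a window we denote by $Ju$ the sum of the outer normal derivatives of $u$ from the two sides. The space on which the problem will be reduced is
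\[
E=\set{u\in\E:Ju(e)=0\text{ for every }e},\qquad n=\dim E,
\]
and we assume $n\ge1$. Let us set
\begin{gather*}
Q(v,\psi)=\int\big(\nabla v\cdot\nabla\psi-\Lambda v\psi\big)\,dx,\qquad
B(v,\psi)=\int\big(\log|\nabla v|\,\nabla v\cdot\nabla\psi-\Lambda\log|v|\,v\psi\big)\,dx,\\
\Gamma(v)=B(v,v).
\end{gather*}
Since $Q$ vanishes on $\E\times\E$, the restriction of $\Gamma$ to $\E$ is even, $2$-homogeneous and of class $C^1$, with
\begin{equation}\label{Gamma'}
\langle\Gamma'(u),\psi\rangle=2B(u,\psi),\quad u,\psi\in\E.
\end{equation}

\subsection{Regularity estimates}

We need estimates that are uniform in $s$ and $p$. The arguments are those of \cite{Haj,KK}.

\begin{proposition}[Higher integrability]\label{reg}
There are $r>2$ and $\eta_1>0$ such that the following hold for all small $s$.
\begin{enumerate}
\item If $1<q_1<q_2<\infty$, $v\in W^{1,q_1}_0(\Omega_s)$ and $\nabla v\in L^{q_2}$, then $v\in W^{1,q_2}_0(\Omega_s)$.
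\item If $|p-2|\le\eta_1$ and $v\in W^{1,p}_0(\Omega_s)$ solves $-\Delta_pv=h$, with $\norm[p]{\nabla v}+\norm[2+1/N]h\le A$, then $v\in W^{1,r}_0(\Omega_s)$ and $\norm[r]{\nabla v}\le C(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are $c>0$ and $R_0\in(0,1)$, independent of $s$, such that for $y\in\partial\Omega_s$ and $R\le R_0$ the set $\partial\Omega_s\cap B_R(y)$ contains a piece of area at least $cR^{N-1}$ of a hyperplane through $y$. Near a window one takes the half-disc pointing away from it. Every $v\in W^{1,1}_0(\Omega_s)$ has zero trace on this piece, so the trace and Poincar\'e inequalities give
\begin{equation}\label{poinc}
\int_{B_R(y)}|v|\,dx\le CR\int_{B_R(y)}|\nabla v|\,dx.
\end{equation}

(1) By \eqref{poinc} and the usual pointwise estimate of $v$ minus its mean, near the boundary $|v|/\dist(\cdot,\partial\Omega_s)$ is bounded by a multiple of the maximal function of $|\nabla v|$. Hence it belongs to $L^{q_2}$, and cutting $v$ off near $\partial\Omega_s$ gives the assertion.

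(2) Put $q_0=2N/(N+1)$, so that $1<q_0<2<q_0^\ast$. Consider a ball $B_R$ meeting $\Omega_s$, with $R\le R_0$. Let $\bar v$ be the mean of $v$ on $B_{3R}$ if $B_{2R}\subset\Omega_s$, and $\bar v=0$ otherwise. We test the equation with $\zeta^p(v-\bar v)$, where $\zeta$ is a cutoff function between $B_R$ and $B_{2R}$, and apply the Sobolev--Poincar\'e inequality, together with \eqref{poinc} in the second case. This gives
\[
\fint_{B_R}|\nabla v|^p\,dx\le C\Big(\fint_{B_{3R}}|\nabla v|^{q_0}dx\Big)^{p/q_0}+C\fint_{B_{3R}}|h|^{p'}dx.
\]
For $p$ near $2$ the constant $C$ is uniform, and both $p/q_0$ and $(2+1/N)/p'$ exceed a fixed number greater than $1$. Gehring's lemma \cite[Chapter 6]{Giu} therefore bounds $|\nabla v|^p$ in $L^{1+\varepsilon}$, with $\varepsilon>0$ independent of $p$ and $s$. We take $\eta_1$ so small that $r:=(2-\eta_1)(1+\varepsilon)>2+\eta_1$, and use (1).
\end{proof}

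Let $p=2+\eta$. By Taylor's formula for $\eta\mapsto t^\eta$, if $v$ and $\psi$ are bounded in $W^{1,r}_0(\Omega_s)$, then
\begin{equation}\label{expansion}
\int\big(|\nabla v|^{p-2}\nabla v\cdot\nabla\psi-\Lambda|v|^{p-2}v\psi\big)\,dx=Q(v,\psi)+\eta B(v,\psi)+O(\eta^2)\quad\text{as }\eta\to0.
\end{equation}
On such functions $B$ is bounded and, by Vitali's theorem, continuous under convergence in $H^1(\R^N)$.

\subsection{Reduction to finite dimensions}\label{secred}

Opening the windows lowers the eigenvalue $\Lambda$ by an amount of order $s^N$, except in the directions of $E$.

\begin{proposition}[Spectral decomposition]\label{spec}
There are an integer $K$ and $c_0>0$ such that, for small $s$,
\[
H^1_0(\Omega_s)=V_s^-\oplus E_s\oplus V_s^+,\qquad\dim V_s^-=K,\quad\dim E_s=n,
\]
where the three spaces are spanned by the eigenfunctions of $-\Delta$ in $\Omega_s$ whose eigenvalues are, respectively, at most $\Lambda-c_0s^N$, equal to $\Lambda+O(s^{N+1})$, and at least $\Lambda+c_0$. If $P_s$ is the $L^2$-orthogonal projection onto $E_s$, then $P_s\psi\to\psi$ in $H^1$ as $s\to0$, for every $\psi\in E$.
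\end{proposition}

\begin{proof}
We have $H^1_0(\Omega_0)\subset H^1_0(\Omega_s)$. Conversely, a weak limit as $s\to0$ of functions in $H^1_0(\Omega_s)$ has zero trace on the boundary of each room, and so lies in $H^1_0(\Omega_0)$. By the minimax principle and Rellich's theorem, the eigenvalues of $\Omega_s$ converge to those of $\Omega_0$. Thus $\dim\E$ of them tend to $\Lambda$, and the others stay away from $\Lambda$. Let $\Pi_s$ be the spectral projection belonging to the former.

For $\psi\in\E$ with $\norm[2]\psi=1$ and $v\in H^1_0(\Omega_s)$, Green's formula gives
\begin{equation}\label{green}
Q(\psi,v)=\sum_e\int_{W_e}J\psi\;v.
\end{equation}
By the trace inequality and \eqref{poinc}, $\int_{W_e}|v|\le C\int_{B_{3s}(e)}|\nabla v|\,dx\le Cs^{N/2}\norm[2]{\nabla v}$. Moreover $J\psi=O(s)$ on the windows if $\psi\in E$. Since $Q$ is uniformly nondegenerate in the $H^1$-norm on the kernel of $\Pi_s$, we get
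\[
\norm[H^1]{\psi-\Pi_s\psi}\le Cs^{N/2}\quad\text{if }\psi\in\E,\qquad
\norm[H^1]{\psi-\Pi_s\psi}\le Cs^{N/2+1}\quad\text{if }\psi\in E.
\]
In particular $\Pi_s$ maps $\E$ almost isometrically onto its range. For normalized $\psi\in E$ and $\psi'\in\E$, the identity $Q(\psi,\psi')=0$ yields
\[
Q(\Pi_s\psi,\Pi_s\psi')=-Q(\psi-\Pi_s\psi,\psi'-\Pi_s\psi')=O(s^{N+1}).
\]
Hence
\begin{equation}\label{quasi}
\norm[2]{(\Delta+\Lambda)\Pi_s\psi}\le Cs^{N+1}\norm[2]\psi,\quad\forall\psi\in E,
\end{equation}
and at least $n$ eigenvalues are $\Lambda+O(s^{N+1})$.

Let $F$ be spanned by the eigenfunctions of $\Omega_0$ with eigenvalue below $\Lambda$, let $E^\perp$ be the orthogonal complement of $E$ in $\E$, and put $K=\dim F+\dim E^\perp$. Fix $0\le\zeta\in C_0^\infty(B_1)$ with $\zeta(0)>0$, and for $\psi\in E^\perp$ set
\[
\zeta_\psi(x)=-s\sum_eJ\psi(e)\,\zeta\big((x-e)/s\big)\in C^\infty_0(\Omega_s).
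\]
Since $\sum_e|J\psi(e)|^2\ge c\norm[2]\psi^2$ on $E^\perp$, \eqref{green} gives $Q(\psi,\zeta_\psi)\le-cs^N\norm[2]\psi^2$. Therefore, for $v=\varphi+\psi+t\zeta_\psi$ with $\varphi\in F$ and $t>0$,
\[
Q(v,v)\le-c\norm[2]\varphi^2-cts^N\norm[2]\psi^2+Cts^N\norm[2]\varphi\norm[2]\psi+Ct^2s^N\norm[2]\psi^2.
\]
If $t$ is fixed small enough, this is at most $-c_0s^N\norm[2]v^2$ for small $s$. So at least $K$ eigenvalues are at most $\Lambda-c_0s^N$. For $c_0$ small there are exactly $K+n$ eigenvalues below $\Lambda+c_0$, and the decomposition follows. Finally, by \eqref{quasi} the component of $\Pi_s\psi$ in $V_s^-$ is $O(s)$ for $\psi\in E$, whence $P_s\psi\to\psi$.
\end{proof}

By Proposition \ref{reg} with $p=2$, the norms of $L^2$ and $W^{1,r}_0$ are equivalent on $V_s^-\oplus E_s$, uniformly in $s$. We now fix a sign $\epsilon=\pm1$ and tie the exponent to the size of the windows:
\begin{equation}\label{tie}
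p=2+\eta,\qquad\eta=\epsilon\,s^{N+1/2},\qquad\text{so that}\quad s^{N+1}=o(\eta),\quad\eta=o(s^N).
\end{equation}

\begin{lemma}\label{comp}
Along a sequence $s\to0$, let $v_s$ be bounded in $W^{1,r}_0(\Omega_s)$, with $\norm[p]{v_s}=1$ and $\Psi(v_s)\le\Lambda+o(1)$. Assume that the component of $v_s$ in $V_s^-$ tends to zero. Then a subsequence converges in $H^1$ to some $u\in E$ with $\norm[2]u=1$.
\end{lemma}

\begin{proof}
By \eqref{expansion}, $Q(v_s,v_s)\le o(1)$. The components in $V_s^-$ and $E_s$ contribute $o(1)$, and $Q$ is uniformly coercive on $V_s^+$. So $v_s-P_sv_s\to0$ in $H^1$. Since $P_sv_s=P_s\psi_s$ with $\psi_s$ bounded in $E$, the assertion follows.
\end{proof}

We call a continuous function $\kappa:\R\to\R$ \emph{admissible} if it equals a constant $\kappa_0$ near zero and a constant $\kappa_\infty$ for large $|t|$, and $\tau\mapsto\kappa(\pm e^\tau)$ is Lipschitz continuous. We put $\kappa_\rho(t)=\kappa(\rho t)$ for $0<\rho<\infty$, and
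\begin{equation}\label{deff}
f(t)=\big(\Lambda+|\eta|\,\kappa(t)\big)|t|^{p-2}t,\qquad\text{so that}\quad f_\rho(t)=\big(\Lambda+|\eta|\,\kappa_\rho(t)\big)|t|^{p-2}t,\quad\rho\in[0,\infty].
\end{equation}

\begin{proposition}[Reduced equation]\label{red}
Let $\kappa$ be admissible. Assume that there are no $u\in E\setminus\set0$ and $\rho\in[0,\infty]$ with
\begin{equation}\label{redeq}
\epsilon B(u,\psi)=\int\kappa_\rho(u)\,u\psi\,dx,\quad\forall\psi\in E.
\end{equation}
Then, for small $s$, none of the problems \eqref{Prho} has a nontrivial solution in $\Omega_s$.
\end{proposition}

\begin{proof}
Suppose that, along a sequence $s\to0$, $v_s$ is a solution with $\norm[p]{v_s}=1$ and parameter $\rho_s\to\rho\in[0,\infty]$. Then $\Psi(v_s)=\Lambda+O(\eta)$. By the Sobolev inequality $f_{\rho_s}(v_s)$ is bounded in $L^{2+1/N}$, so $v_s$ is bounded in $W^{1,r}_0(\Omega_s)$ by Proposition \ref{reg}. For $\psi$ bounded in $V_s^-\oplus E_s$, \eqref{expansion} gives
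\begin{equation}\label{tested}
Q(v_s,\psi)+\eta B(v_s,\psi)=|\eta|\int\kappa_{\rho_s}(v_s)\,v_s\psi\,dx+O(\eta^2).
\end{equation}
Taking for $\psi$ the normalized eigenfunctions in $V_s^-$, we see that the component of $v_s$ in this space is $O(\eta/s^N)=o(1)$. By Lemma \ref{comp} we may assume that $v_s\to u\in E\setminus\set0$. Now we use \eqref{tested} with $P_s\psi$, $\psi\in E$. Since $Q(v_s,P_s\psi)=O(s^{N+1})=o(\eta)$, dividing by $|\eta|$ and passing to the limit gives \eqref{redeq}, a contradiction.
\end{proof}

\begin{proposition}[Position of the eigenvalues]\label{pos}
For $c\in\R$, set $\Gamma_c(u)=\epsilon\Gamma(u)-c\norm[2]u^2$. The following hold in $\Omega_s$ for small $s$.
\begin{enumerate}
\item If $\Gamma_c<0$ on $E'\setminus\set0$ for a subspace $E'\subset E$, then $\Psi<\Lambda+|\eta|c$ on the nonzero elements of a subspace of $W^{1,p}_0(\Omega_s)$ of dimension $K+\dim E'$.
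\item If $\Gamma_c>0$ on $E'\setminus\set0$ for a hyperplane $E'\subset E$, then $\lambda_{K+2}>\Lambda+|\eta|c$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use the subspace $V_s^-\oplus P_sE'$. Suppose that, along a sequence $s\to0$, it contains $v_s=v_s^-+P_s\psi_s$ with $\norm[2]{v_s}=1$ and $\Psi(v_s)\ge\Lambda+|\eta|c$. By \eqref{expansion} and \eqref{tie},
\[
0\le-c_0s^N\norm[2]{v_s^-}^2+|\eta|\big(\epsilon\Gamma(v_s)-c+o(1)\big).
\]
Hence $v_s^-\to0$, and a subsequence of $v_s$ converges to some $u\in E'\setminus\set0$ with $\Gamma_c(u)\ge0$, which is excluded.

(2) Let $\psi_0\in E\setminus\set0$ be $L^2$-orthogonal to $E'$, and let $Z_s=V_s^-\oplus\R P_s\psi_0$. Let $v_s$, with $\norm[p]{v_s}=1$, minimize $\Psi$ among the functions satisfying $\int vz\,dx=0$ for all $z\in Z_s$. By \eqref{CF} it is enough to show that $\Psi(v_s)>\Lambda+|\eta|c$. Suppose that this fails along a sequence $s\to0$. We have
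\[
-\Delta_pv_s=\Psi(v_s)|v_s|^{p-2}v_s+z_s,\qquad z_s\in Z_s.
\]
Testing with $z_s$ gives $\norm[2]{z_s}^2\le C\norm[W^{1,p}]{z_s}\le C\norm[2]{z_s}$. So $z_s$ is bounded in $H^1$, and $v_s$ is bounded in $W^{1,r}_0(\Omega_s)$ by Proposition \ref{reg}. By Lemma \ref{comp} we may assume that $v_s\to u\in E'$ with $\norm[2]u=1$. Since $v_s$ has no component in $V_s^-$, we have $Q(v_s,v_s)\ge-Cs^{N+1}$, and \eqref{expansion} gives
\[
|\eta|c\ge\Psi(v_s)-\Lambda\ge|\eta|\big(\epsilon\Gamma(u)+o(1)\big).
\]
Thus $\Gamma_c(u)\le0$, a contradiction.
\end{proof}

\subsection{A homotopy without critical zeros}

From now on $n=2m+4$, and $S$ is the unit sphere of $\R^n$.

\begin{proposition}[Regular homotopy]\label{hom}
There are an even function $g\in C^\infty(S)$, a Lipschitz function $b:[1,2]\to\R$ and a continuous path $(O_\tau)_{\tau\in[1,2]}$ of odd functions in $C^1(S)$ such that
\begin{enumerate}
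\item $b(1)=0$, $b(2)=1$ and $O_1=O_2=0$;
\item $0$ is a regular value of $h_\tau:=g-b(\tau)+O_\tau$ for every $\tau$;
\item $g>0$ on $S\cap\set{\theta_1=0}$, and $g<1$ on a great $m$-sphere of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the unit sphere $S'$ of $\R^{n-1}$ take two disjoint great $m$-spheres, one of them through $(1,0,\dots,0)$, and let $Y$ be a symmetric closed tubular neighborhood of their union. Take a small embedded $m$-sphere $\Sigma$ in $\operatorname{int}Y\cap\set{y_1>0}$, and a symmetric closed tubular neighborhood $X\subset\operatorname{int}Y\cap\set{y_1\ne0}$ of $\Sigma\cup(-\Sigma)$. Any two embeddings of $S^m\sqcup S^m$ in $S'$ are homotopic, and hence isotopic by Whitney's theorem, because $\dim S'=2m+2$. By isotopy extension and the uniqueness of closed tubular neighborhoods \cite[Chapters 4 and 8]{Hir}, there is a smooth family of diffeomorphisms $\Theta_t$ of $S'$ with $\Theta_0=\mathrm{id}$ and $\Theta_1(X)=Y$.

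Choose an even $g_0\in C^\infty(S')$ with regular values $0$ and $1$, such that $\set{g_0\le0}=X$ and $\set{g_0\le1}=Y$. Both $g_0$ and $(g_0-1)\circ\Theta_1$ are defining functions of $X$, and so are their convex combinations. Following this segment and then the functions $(g_0-1)\circ\Theta_{1-t}$, we obtain a path $(\gamma_t)_{t\in[0,1]}$ from $g_0$ to $g_0-1$ along which $0$ is a regular value. The functions $\omega_t=\gamma_t-g_0+t$ vanish for $t=0,1$.

Write $\theta\in S$ as $(\sqrt{1-z^2}\,y,z)$ with $y\in S'$. Take an even $0\le\chi\in C_0^\infty(-1,1)$ equal to $1$ on $[-3/4,3/4]$, and $\zeta\in C_0^\infty(-1,0)$ equal to $1$ on $[-3/4,-1/4]$. For a large constant $A$, set
\[
g(\theta)=\chi(z)g_0(y)+Az^2.
\]
Then (3) holds. Let $h_\tau$ run successively through the three families
\begin{align*}
&\chi(z)g_0(y)+A(z+t)^2,&&t\text{ from }0\text{ to }\tfrac12,\\
&\chi(z)g_0(y)+A(z+\tfrac12)^2-t+\zeta(z)\omega_t(y)-\zeta(-z)\omega_t(-y),&&t\text{ from }0\text{ to }1,\\
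&\chi(z)g_0(y)+A(z+t)^2-1,&&t\text{ from }\tfrac12\text{ to }0.
\end{align*}
Each of these functions is the sum of $g$, a constant and an odd function, and (1) holds. Write the quadratic term as $A(z+z_0)^2$. The other terms are bounded independently of $A$, so for large $A$ all zeros lie in $|z+z_0|<1/4$. There the function equals $\gamma_t(y)+A(z+z_0)^2$ for some $t\in[0,1]$. A critical zero would satisfy $z=-z_0$, $\gamma_t(y)=0$ and $\nabla\gamma_t(y)=0$, which is impossible.
\end{proof}

\subsection{Homogeneous functions}

Let $\C_n$ be the Banach space of positively $2$-homogeneous $C^1$-functions on $\R^n$, with norm $\norm v=\max_{|\theta|=1}|\nabla v(\theta)|$. Let $\C_n^+$ and $\C_n^-$ be its subspaces of even and odd functions. The proof of the next lemma is the familiar raising and lowering argument for representations of $SL_2(\R)$.

\begin{lemma}[Density]\label{dens}
Let $w\in\C_2$ be odd and nonzero, respectively even and not a quadratic form. Then the functions $w\circ L$, with $L:\R^n\to\R^2$ linear, span a dense subspace of $\C_n^-$, respectively of $\C_n^+$.
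\end{lemma}

\begin{proof}
We allow complex values. Let $U$ be the closed span in question, and let $U_2$ be the set of $v\in\C_2$ such that $v\circ L\in U$ for all $L$. This is a closed $GL_2(\R)$-invariant subspace containing $w$. Identify $\R^2$ with $\mathbb C$ and put $e_j(z)=|z|^2(z/|z|)^j$. By hypothesis, $w$ has a nonzero Fourier coefficient on the unit circle of some order $j\ge1$, $j\ne2$. Averaging over rotations, we get $e_j\in U_2$ for this $j$. Differentiating the action of $GL_2(\R)$, we see that together with any $e_j$ the space $U_2$ contains
\[
z\,\partial_{\bar z}\,e_j=(1-j/2)\,e_{j+2},\qquad\bar z\,\partial_z\,e_j=(1+j/2)\,e_{j-2}.
\]
So $e_j\in U_2$ for all $j\ge0$ having the parity of $w$. The function $e_j(\theta_1+i\theta_2)\in U$ is not orthogonal in $L^2(S)$ to the spherical harmonic $(\theta_1+i\theta_2)^j$. Since $U$ is closed and $O(n)$-invariant, and the spherical harmonics of degree $j$ form an irreducible representation, $U$ contains the $2$-homogeneous extensions of all of them. The lemma follows from the density of finite sums of spherical harmonics in $C^1(S)$.
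\end{proof}

We now choose $\Lambda$. For integers $n_1>n_2\ge1$ let
\begin{gather*}
\Lambda=n_1^2+n_2^2+(N-2)\pi^2,\\
u_{\alpha,\beta}(x)=\big(\alpha\sin n_1x_1\,\sin n_2x_2+\beta\sin n_2x_1\,\sin n_1x_2\big)\,\phi_0(x').
\end{gather*}
Here $\phi_0$ is the positive first eigenfunction of $D$ (a constant if $N=2$), normalized so that the integral of $u_{\alpha,\beta}^2$ over $(0,\pi)^2\times D$ is $\alpha^2+\beta^2$. The rooms
\[
C_{ij}=((i-1)\pi,i\pi)\times((j-1)\pi,j\pi)\times D
\]
will be called \emph{cells}. The function $u_{\alpha,\beta}$ is odd under reflection in the wall between two adjacent cells. So the value of $\Gamma$ on its restriction to a cell does not depend on the cell. We denote this value by $w(\alpha,\beta)$, and note that $w\in\C_2^+$.

\begin{lemma}\label{cell}
The integers $n_1,n_2$ can be chosen so that $n_1+n_2$ is odd, the $\Lambda$-eigenspace of a cell consists of the functions $u_{\alpha,\beta}$, and $w$ is not a quadratic form.
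\end{lemma}

\begin{proof}
By Hecke's theorem \cite{Hec}, every open sector of the plane contains infinitely many Gaussian primes. Hence there is a sequence of pairs with $n_1^2+n_2^2$ an odd prime and $0<n_2/n_1\to0$. A prime is a sum of two squares in at most one way and $\pi^2$ is irrational, so the first two properties hold for all these pairs.

Writing $u=u_{\alpha,\beta}$ and $\varphi(t)=\frac12t\log t$, we have
\[
\tilde w(\alpha,\beta):=\frac{w(\alpha,\beta)}\Lambda-(\alpha^2+\beta^2)\log\sqrt\Lambda
=\frac14\int_{(-\pi,\pi)^2\times D}\big[\varphi(|\nabla u|^2/\Lambda)-\varphi(u^2)\big]dx.
\]
Put $\xi_i=n_1x_i$ and $\xi_i'=n_2x_i$ for $i=1,2$. Along the sequence, uniformly in $x$,
\[
|\nabla u|^2/\Lambda=\big(\alpha^2\cos^2\xi_1\sin^2\xi_2'+\beta^2\sin^2\xi_1'\cos^2\xi_2\big)\phi_0^2+o(1).
\]
Since $n_1,n_2$ are coprime and $n_1\to\infty$, the four angles become equidistributed on the $4$-torus, by Weyl's criterion. In the limiting integral we may shift $\xi_1,\xi_2$ by $\pi/2$ in the first term. So $\tilde w(\alpha,\beta)$ converges to $\pi^2$ times the mean value of
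\[
\varphi(\alpha^2X^2+\beta^2Y^2)-\varphi\big((\alpha X+\beta Y)^2\big),\qquad
X=\phi_0\sin\xi_1\sin\xi_2',\quad Y=\phi_0\sin\xi_1'\sin\xi_2.
\]
This limit vanishes at $(1,0)$ and $(0,1)$. The sum of its values at $(1,1)$ and $(1,-1)$ is negative, because $\varphi$ is strictly convex. Thus, for large $n_1$, $\tilde w$ violates the parallelogram law, and so does $w$.
\end{proof}

We fix such $n_1,n_2$. Since each cell contributes to $\Gamma$ and to the $L^2$-norm with a positive weight, we need the following variant of Lemma \ref{dens}. Put $M_0(\theta)=|\theta|^2$.

\begin{lemma}\label{cone}
Given $g\in\C_n^+$, $\epsilon=\pm1$ and $\delta_1>0$, there are finitely many linear maps $L_j:\R^n\to\R^2$ and numbers $c\in\R$, $T\ge1$ such that $\Gamma_\ast=\epsilon\sum_jw\circ L_j$ and $M_\ast=\sum_j|L_j\cdot|^2$ satisfy
\[
\norm{\Gamma_\ast-cM_\ast-g}<\delta_1,\qquad\norm{M_\ast/T-M_0}<\delta_1.
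\]
\end{lemma}

\begin{proof}
The pairs $(\Gamma_\ast,M_\ast)$ form a convex cone $\mathcal K$ in the product of $\C_n^+$ and the space of quadratic forms. We claim that $\mathcal K+\R(M_0,0)+\R(0,M_0)$ is dense. If not, some nonzero continuous linear functional $(T_1,T_2)$ is nonnegative on $\mathcal K$ and has $T_1(M_0)=T_2(M_0)=0$. For any $L$, the function
\[
R\mapsto\epsilon T_1(w\circ LR)+T_2(|LR\cdot|^2)
\]
on $O(n)$ is continuous and nonnegative. Its mean is zero, since rotation invariant elements of $\C_n$ are multiples of $M_0$. So it vanishes identically. Taking $L\theta=\ell(\theta)\xi$, with $\ell$ a linear functional and $|\xi|=1$, we get $\epsilon w(\xi)T_1(\ell^2)+T_2(\ell^2)=0$. As $w$ is not constant on the unit circle, $T_2=0$. Then $T_1=0$ by Lemma \ref{dens}, and the claim is proved.

Hence, for any $\delta'>0$, there is a pair in $\mathcal K$ with $\norm{\Gamma_\ast-g-c'M_0}<\delta'$ and $\norm{M_\ast-TM_0}<\delta'$ for some $c',T\in\R$. The pair $(\epsilon w(1,0)M_0,M_0)$ belongs to $\mathcal K$. Adding a large multiple of it, we may assume that $T\ge1$ and $|c'|/T\le|w(1,0)|+1$. It remains to take $c=c'/T$ and $\delta'$ small.
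\end{proof}

\subsection{Choice of the plan and of the nonlinearity}

A \emph{small room} is the product of a square of side $\pi\sqrt{2/(n_1^2+n_2^2)}$ and $D$. Its first eigenvalue is $\Lambda$, and we denote by $\phi$ its positive eigenfunction with $\norm[2]\phi=1$.

\begin{lemma}[Prescribing the space $E$]\label{wire}
There is $r_0>0$ with the following property. Let $L_j:\R^n\to\R^2$ and $\ell_i:\R^n\to\R$ be finite lists of linear maps of norm less than $r_0$. For every integer $H\ge1$ there are a plan and an isomorphism $\theta\mapsto u^\theta$ of $\R^n$ onto $E$, such that the rooms of the plan are
\begin{enumerate}
\item for each $j$, a \emph{tower} of $2H$ cells on which $u^\theta=u_{L_j\theta}$;
\item for each $i$, a small room on which $u^\theta=\ell_i(\theta)\phi$;
\item one room on which $u^\theta=0$, and an array of cells such that neither the array nor the restriction of $u^\theta$ to it depends on $H$.
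\end{enumerate}
\end{lemma}

\begin{proof}
All points $e$ will have $x'$ at the center of $D$. An element of $\E$ has coefficients $(\alpha,\beta)$ on each cell, and we denote their jumps across a wall by $[\alpha],[\beta]$. At a point of a wall $x_1\in\pi\mathbb Z$, the condition $Ju=0$ reads
\[
[\alpha]+t\,[\beta]=0,\qquad t=\pm\frac{n_2\sin n_1x_2}{n_1\sin n_2x_2}.
\]
The parameter $t$ has a simple zero at $x_2\in\pi/n_1+\pi\mathbb Z$. So, by the position of the window, we can give it any value in a fixed interval $[-t_0,t_0]$. In the same way, a window in a wall $x_2\in\pi\mathbb Z$ imposes $[\beta]+t\,[\alpha]=0$, with any prescribed $t\in[-t_0,t_0]$.

Take an array of cells $C_{ij}$ with rows $j=1,\dots,n$, having two adjacent columns for each tower and one column for each small room. Join neighbors in each row by one window with $t=0$. This forces $\alpha$ to be constant in row $j$, and we call its value $\theta_j$. Below the array put one room, so thin that its first eigenvalue exceeds $\Lambda$. Elements of $\E$ vanish there. Join $C_{ij}$ to the room below it by one window with parameter $t_{ij}$. These conditions leave $\theta\in\R^n$ free and determine all the coefficients $\beta$. At the top of column $i$ we get
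\[
\beta_i(\theta)=-\sum_{j=1}^nt_{ij}\,(\theta_j-\theta_{j-1}),\qquad\theta_0:=0.
\]
Thus the $\beta_i$ can be any linear functionals of sufficiently small norm.

A small room is put on top of its column $i$, with the center of its bottom face at $x_1=(i-1)\pi+\pi/n_1$. It fits within the column, since half its side is less than $\pi/n_1\le\pi/2$. A window at this center forces the coefficient of $\phi$ to be $\pm c\,\beta_i(\theta)$, with a fixed $c\ne0$, and we choose $\beta_i$ accordingly.

A tower is a block of $2\times H$ cells on top of its columns $i,i+1$. In each of its inner walls we open two windows with different parameters, which forces $(\alpha,\beta)$ to be constant in the block. We join it to the two columns by windows with parameters $0$ and $t_1$, where $t_1\ne0$ is a fixed small number. The resulting conditions
\[
\beta=\beta_i(\theta),\qquad\beta+t_1(\alpha-\theta_n)=\beta_{i+1}(\theta)
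\]
determine $(\alpha,\beta)$. To obtain $(\alpha,\beta)=(\ell'(\theta),\ell''(\theta))$, we take $\beta_i=\ell''$ and $\beta_{i+1}=\ell''+t_1(\ell'-\theta_n)$. These functionals are small if $t_1$ and $r_0$ are.
\end{proof}

The towers will produce the even part of the homotopy of Proposition \ref{hom}. The odd part comes from the small rooms, which carry very different multiples of $\theta$ and therefore feel the asymmetry of $f$ at different amplitudes.

\begin{theorem}[A reduced equation without solutions]\label{finite}
For $\epsilon=\pm1$ there are a plan and an admissible function $\kappa$ such that \eqref{redeq} has no solution with $u\in E\setminus\set0$ and $\rho\in[0,\infty]$. Moreover, $\Gamma_{\kappa_0}>0$ on the nonzero elements of a hyperplane of $E$, and $\Gamma_{\kappa_\infty}<0$ on those of a subspace of dimension $m+1$. The same statement holds with $\kappa_0$ and $\kappa_\infty$ interchanged.
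\end{theorem}

\begin{proof}
Take $g,b,O_\tau,h_\tau$ from Proposition \ref{hom}. We extend them to $\tau\in[-\infty,\infty]$, constantly for $\tau\le1$ and for $\tau\ge2$, and identify functions on $S$ with elements of $\C_n$. Thus $h_\tau=g-b(\tau)M_0+O_\tau$. By Euler's identity $\nabla h_\tau\cdot\theta=2h_\tau$ and compactness, there is $d_0>0$ such that
\begin{equation}\label{d0}
|\nabla h_\tau(\theta)|\ge d_0,\quad\forall\theta\in S,\ \forall\tau.
\end{equation}
We take $d_0$ also smaller than the minima of $g$ and of $1-g$ on the two spheres in Proposition \ref{hom}\,(3), respectively. Fix $\delta_1>0$ with $(2+\max|b|)\,\delta_1<d_0/2$.

Let $L_j,c,T$ be given by Lemma \ref{cone}, and fix $\nu>0$ such that the maps $\nu L_j$ have norm less than $r_0$. Next, interpolate $\tau\mapsto O_\tau$ linearly on a fine uniform grid, and approximate its values at the nodes by Lemma \ref{dens}, applied to the odd function $(\alpha,\beta)\mapsto\alpha|\alpha|$. We obtain a compactly supported hat function $\vartheta$, and finitely many numbers $\tau_i\in[1,2]$ and linear functionals $\ell_i$, such that
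\begin{equation}\label{odd}
\Big\|O_\tau+\sum_i\vartheta(\tau-\tau_i)\,\ell_i|\ell_i|\Big\|<\delta_1,\quad\forall\tau.
\end{equation}
Here the real coefficients have been absorbed in the $\ell_i$.

For small $\delta>0$ put $d_i=e^{-\tau_i/\delta}$. We apply Lemma \ref{wire} to the maps $\nu L_j$ and to the functionals $d_i\ell_i$, the $i$-th one repeated $\lfloor d_i^{-2}\rfloor$ times. With $H'=2H\nu^2$, we set
\[
\kappa(t)=c+\frac1T\,b(\delta\log|t|)+H'\sgn(t)\,\vartheta(\delta\log|t|).
\]
This function is admissible, with $\kappa_0=c$ and $\kappa_\infty=c+1/T$. For $\theta\in S$ and $\rho\in[0,\infty]$, define $\mathcal V(\theta,\rho)\in\R^n$ by
\[
\mathcal V(\theta,\rho)\cdot\xi=\frac2{H'}\Big[\epsilon B(u^\theta,u^\xi)-\int\kappa_\rho(u^\theta)\,u^\theta u^\xi\,dx\Big],\quad\xi\in\R^n,
\]
and put $\tau=\delta\log\rho$. Since $b$ and $\vartheta$ are Lipschitz continuous, for bounded $t$ we have
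\begin{equation}\label{slow}
b(\tau+\delta\log|t|)\,t=b(\tau)\,t+O(\delta),\qquad\vartheta(\tau+\delta\log|t|)\,|t|=\vartheta(\tau)\,|t|+O(\delta),
\end{equation}
uniformly in $\tau\in[-\infty,\infty]$. We split $\mathcal V$ into four contributions.

\vskip2pt\noindent
$\bullet$ On the towers, by \eqref{Gamma'} and \eqref{slow}, the term $B$ and the even part of $\kappa$ contribute
\[
\nabla\big(\Gamma_\ast-cM_\ast-b(\tau)M_\ast/T\big)(\theta)+O(\delta),
\]
with an error that does not depend on $H$.

\vskip2pt\noindent
$\bullet$ The odd part of $\kappa$ contributes nothing on any cell. Indeed, $n_1+n_2$ is odd, so $u^\theta$ and $u^\xi$ change sign under the half-turn of the $(x_1,x_2)$-plane about the center of the cell, and so does the integrand $\vartheta(\tau+\delta\log|u^\theta|)\,|u^\theta|\,u^\xi$.

\vskip2pt\noindent
$\bullet$ On the small rooms, the odd part of $\kappa$ contributes
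\[
-2\sum_i\lfloor d_i^{-2}\rfloor d_i^2\,|\ell_i(\theta)|\,\nabla\ell_i\int\vartheta\big(\tau-\tau_i+\delta\log|\ell_i(\theta)\phi|\big)\,\phi^2\,dx.
\]
This does not depend on $H$. By \eqref{slow} and since $d_i\to0$, it equals $-\sum_i\vartheta(\tau-\tau_i)\nabla(\ell_i|\ell_i|)(\theta)+o(1)$ as $\delta\to0$.

\vskip2pt\noindent
$\bullet$ Outside the towers, the term $B$ and the even part of $\kappa$ contribute $O(1/H)$ for fixed $\delta$.

\vskip2pt\noindent
All errors are uniform in $\theta$ and $\rho$. We choose first $\delta$ small and then $H$ large. By Lemma \ref{cone} and \eqref{odd}, we obtain
\begin{equation}\label{close}
|\mathcal V(\theta,\rho)-\nabla h_\tau(\theta)|<d_0,\quad\forall\theta\in S,\ \forall\rho\in[0,\infty].
\end{equation}
So $\mathcal V$ never vanishes, by \eqref{d0}. If $tu^\theta$, with $t>0$ and $\theta\in S$, solved \eqref{redeq}, then $\mathcal V(\theta,t\rho)$ would be zero by homogeneity. This proves the first assertion.

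Taking the scalar product with $\theta$ in \eqref{close}, for $\rho=0$ and $\rho=\infty$, gives
\[
\big|\Gamma_{\kappa_0}(u^\theta)/H'-g(\theta)\big|<d_0/2,\qquad\big|\Gamma_{\kappa_\infty}(u^\theta)/H'-(g(\theta)-1)\big|<d_0/2,\quad\forall\theta\in S.
\]
The sign conditions follow from Proposition \ref{hom}\,(3) and the choice of $d_0$. To interchange $\kappa_0$ and $\kappa_\infty$, we run the homotopy backwards.
\end{proof}

\subsection{Proof of Theorem \ref{main} completed}

Take the plan and the function $\kappa$ of Theorem \ref{finite} for $\epsilon=\sgn(p-2)$. Define $s$ by \eqref{tie} and $f$ by \eqref{deff}, so that $\mu_0=\Lambda+|\eta|\kappa_0$ and $\mu_\infty=\Lambda+|\eta|\kappa_\infty$. Put $k=K+1$, and let $|p-2|$ be small. Then $f$ is increasing, because $\kappa(t)$ and $t\kappa'(t)$ are bounded. By Proposition \ref{red}, none of the problems \eqref{Prho} has a nontrivial solution in $\Omega_s$. By Proposition \ref{pos}, $\lambda_{k+1}(\Omega_s)>\mu_0$, and $\Psi<\mu_\infty$ on a subspace of dimension $k+m$, which by density may be taken in $C_0^\infty(\Omega_s)$.

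Keeping $p$ fixed, we exhaust $\Omega_s$ by an increasing sequence of smooth connected domains $\Omega^j$. By domain monotonicity and \eqref{CF}, for large $j$,
\[
\mu_0<\lambda_{k+1}(\Omega^j)\le\dots\le\lambda_{k+m}(\Omega^j)<\mu_\infty.
\]
Suppose that, for infinitely many $j$, some problem $(P_{\rho_j})$ has a solution $v_j$ in $\Omega^j$ with $\norm[p]{v_j}=1$. Along a subsequence, $\rho_j\to\rho\in[0,\infty]$, and $v_j\to v$ weakly in $W^{1,p}_0(\Omega_s)$ and strongly in $L^p$. By Lemma \ref{limit} with $h_j=f_{\rho_j}(v_j)$, $v$ is a nontrivial solution of \eqref{Prho} in $\Omega_s$, which is impossible. Hence (1)--(3) hold in $\Omega=\Omega^j$ for large $j$. The last statement follows in the same way from the last statement of Theorem \ref{finite}. \qed

\subsection{Proof of Corollary \ref{cor}}

(1) For $\rho\in[0,\infty]$, let $\Phi^{(\rho)}$ be the functional \eqref{dp} with $\lambda|u|^p/p$ replaced by $\int_0^uf_\rho(t)\,dt$. This family joins $\Phi_{\mu_0}$ to $\Phi_{\mu_\infty}$. It is continuous in the $C^1$-norm on balls, since balls are relatively compact in $L^p$, and each member satisfies the Palais--Smale condition on balls \cite[Proposition 2.3]{PSq}. Under these conditions the critical groups at zero are independent of $\rho$, provided that some ball about zero contains no other critical point of any $\Phi^{(\rho)}$, see \cite[Proposition 2.5]{PSq}.

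Suppose then that $u_j\to0$ are nonzero critical points of $\Phi^{(\rho_j)}$. Put $t_j=\norm[p]{\nabla u_j}$ and $v_j=u_j/t_j$. We may assume that $v_j\wto v$ in $W^{1,p}_0(\Omega)$ and $\rho_jt_j\to\rho\in[0,\infty]$. By convexity, $v_j$ minimizes $I_j-\langle h_j,\cdot\rangle$ on $W^{1,\mathcal H}_0(\Omega)$, where
\[
I_j(w)=\int_\Omega\Big[\frac1p|\nabla w|^p+t_j^{q-p}\,\frac{a(x)}q|\nabla w|^q\Big]dx,\qquad
h_j=f_{\rho_jt_j}(v_j)+t_j^{1-p}\,\partial_tG(x,u_j).
\]
By \eqref{dphyp}, $h_j\to f_\rho(v)$ in $W^{-1,p'}(\Omega)$, so $v$ solves \eqref{Prho} by Lemma \ref{limit}. Testing the equation for $v_j$ with $v_j$ gives $\langle h_j,v_j\rangle\ge1$. Hence $v\ne0$, a contradiction.

(2) By Theorem \ref{main}\,(2), $\Psi<\mu_\infty$ on some compact symmetric set of index at least $k+m$. By an odd approximation, this set may be taken in a finite-dimensional subspace of $C_0^\infty(\Omega)$; in the construction above it is simply the unit sphere of such a subspace. The inequality persists there when $p$ is replaced by a nearby $q$, which gives the bound on the variational eigenvalue.

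If one of the other two assertions failed along a sequence $q_j\downarrow p$, then after rescaling we would have $v_j\in W^{1,q_j}_0(\Omega)$ with $\norm[p]{\nabla v_j}=1$ and
\[
-(1-t_j)\Delta_pv_j-t_j\Delta_{q_j}v_j=h_j:=\big(1-t_j+t_j|v_j|^{q_j-p}\big)f_{\rho_j}(v_j),
\]
for some $t_j\in[0,1]$ and $\rho_j\in[0,\infty]$. Eigenfunctions correspond to $t_j=1$, $\rho_j=\infty$. Along a subsequence $\rho_j\to\rho$, $v_j\wto v$ in $W^{1,p}_0(\Omega)$, and $h_j\to f_\rho(v)$ in $L^{p'}$ by Rellich's theorem. Since $|\xi|^q/q\ge|\xi|^p/p-(1/p-1/q)$, Lemma \ref{limit} applies, and also $\langle h_j,v_j\rangle\ge1-o(1)$. Thus $v$ is again a nontrivial solution of \eqref{Prho}, a contradiction. \qed

\bigskip
\begin{thebibliography}{99}

\bibitem{AZ}
H. Amann, E. Zehnder,
{\em Nontrivial solutions for a class of nonresonance problems and applications to nonlinear differential equations},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 7} (1980), 539--603.

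\bibitem{BL}
G. Barbatis, P.~D. Lamberti,
{\em Monotonicity, continuity and differentiability results for the $L^p$ Hardy constant},
Israel J. Math. {\bf 215} (2016), 1011--1024.

\bibitem{Bob}
V. Bobkov,
{\em Non-Ljusternik--Schnirelman eigenvalues of the pure $p$-Laplacian exist},
preprint (2026), arXiv:2604.01138.

\bibitem{Chang}
K.~C. Chang,
{\em Solutions of asymptotically linear operator equations via Morse theory},
Comm. Pure Appl. Math. {\bf 34} (1981), 693--712.

\bibitem{CD}
S. Cingolani, M. Degiovanni,
{\em Nontrivial solutions for $p$-Laplace equations with right-hand side having $p$-linear growth at infinity},
Comm. Partial Differential Equations {\bf 30} (2005), 1191--1203.

\bibitem{CDV}
S. Cingolani, M. Degiovanni, G. Vannella,
{\em Amann--Zehnder type results for $p$-Laplace problems},
Ann. Mat. Pura Appl. {\bf 197} (2018), 605--640.

\bibitem{CdV}
Y. Colin de Verdi\`ere,
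{\em Construction de laplaciens dont une partie finie du spectre est donn\'ee},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 20} (1987), 599--615.

\bibitem{DP}
N. Dancer, K. Perera,
{\em Some remarks on the Fu\v c\'\i k spectrum of the $p$-Laplacian and critical groups},
J. Math. Anal. Appl. {\bf 254} (2001), 164--177.

\bibitem{DLP}
M. Degiovanni, S. Lancelotti, K. Perera,
{\em Nontrivial solutions of $p$-superlinear $p$-Laplacian problems via a cohomological local splitting},
Commun. Contemp. Math. {\bf 12} (2010), 475--486.

\bibitem{EV}
P. Exner, S.~A. Vugalter,
{\em Bound-state asymptotic estimates for window-coupled Dirichlet strips and layers},
J. Phys. A {\bf 30} (1997), 7863--7878.

\bibitem{FR}
E.~R. Fadell, P.~H. Rabinowitz,
{\em Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems},
Invent. Math. {\bf 45} (1978), 139--174.

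\bibitem{Giu}
E. Giusti,
{\em Direct methods in the calculus of variations},
World Scientific, River Edge, NJ, 2003.

\bibitem{Haj}
P. Haj\l asz,
{\em Pointwise Hardy inequalities},
Proc. Amer. Math. Soc. {\bf 127} (1999), 417--423.

\bibitem{Hec}
E. Hecke,
{\em Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen. II},
Math. Z. {\bf 6} (1920), 11--51.

\bibitem{Hir}
M.~W. Hirsch,
{\em Differential topology},
Graduate Texts in Mathematics {\bf 33}, Springer-Verlag, New York, 1976.

\bibitem{KK}
T. Kilpel\"ainen, P. Koskela,
{\em Global integrability of the gradients of solutions to partial differential equations},
Nonlinear Anal. {\bf 23} (1994), 899--909.

\bibitem{Pe}
K. Perera,
{\em Nontrivial critical groups in $p$-Laplacian problems via the Yang index},
Topol. Methods Nonlinear Anal. {\bf 21} (2003), 301--309.

\bibitem{PAO}
K. Perera, R.~P. Agarwal, D. O'Regan,
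{\em Morse theoretic aspects of $p$-Laplacian type operators},
Mathematical Surveys and Monographs {\bf 161}, American Mathematical Society, Providence, RI, 2010.

\bibitem{PSq}
K. Perera, M. Squassina,
{\em Existence results for double-phase problems via Morse theory},
Commun. Contemp. Math. {\bf 20} (2018), 1750023. Statement numbers refer to the 2016 arXiv version.

\bibitem{PSz}
K. Perera, A. Szulkin,
{\em $p$-Laplacian problems where the nonlinearity crosses an eigenvalue},
Discrete Contin. Dyn. Syst. {\bf 13} (2005), 743--753.

\end{thebibliography}
\end{document}
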